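# Short proofs of the Baeth–Geroldinger theorems on direct-sum decompositions, and a proof of their conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baeth and Geroldinger determined the arithmetic of a family of Krull monoids arising from direct-sum decompositions of modules, and used it to distinguish three families of such monoids. We prove both results directly from the definitions. We then prove their conjecture that sets of lengths alone distinguish the three families.

## 1. Results

### Notation

Let $H$ be a Krull monoid, and let $G_0$ be the set of classes containing prime divisors. Units play no role, so we identify $H$ with the monoid of those products of prime divisors whose classes sum to zero. Write $|a|$ for the number of primes in $a$, counted with multiplicity.

Let $\mathcal B(G_0)$ be the monoid of zero-sum sequences (finite multisets, written multiplicatively) over $G_0$. Let $\mathsf D=\mathsf D(G_0)$ be the largest length of its atoms. It is finite when $G_0$ is finite, by Dickson's lemma. An atom $u$ with $|u|=2$ is called a *pair*.

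We use the standard invariants [GHK].

- $\mathsf L(a)$ is the set of lengths of factorizations of $a$ into atoms, and $\mathcal L(H)=\{\mathsf L(a):a\in H\}$.
- $\Delta(H)$ is the set of gaps between consecutive elements of these sets, and $\rho(H)=\sup_{a\neq1}\max\mathsf L(a)/\min\mathsf L(a)$.
- $\mathcal U_N(H)$ is the union of the sets of lengths containing $N$. Its supremum and minimum are $\rho_N(H)$ and $\lambda_N(H)$.
- $\mathsf c(H)$ is the least $N$ such that any two factorizations of an element are joined by steps replacing at most $N$ atoms by at most $N$ atoms. For $\mathsf c_{\rm mon}(H)$, the lengths must also vary monotonically.
- $\omega(H)$ is the least $N$ such that an atom dividing a product of atoms always divides a subproduct of at most $N$ of them.
- $\mathsf t(H)$ is the least $N$ such that, whenever an atom $u$ divides a product of atoms different from $u$, some subproduct of at most $N$ atoms has a factorization of length at most $N$ containing $u$.

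An atom is *absolutely irreducible* if all its powers factor uniquely. Intervals $[a,b]$ consist of integers.

### The theorems of Baeth and Geroldinger

The main arithmetical results of [BG] are the following structure theorem and the characterization theorem built on it. We use the numbering of the arXiv version.

**Theorem A** ([BG, Theorem 6.4]). *Let $r,\alpha\ge1$ and $n=r+\alpha>2$. Suppose $G_0=\{\pm e_0,\dots,\pm e_r\}$, where $e_1,\dots,e_r$ are independent of infinite order and $e_1+\dots+e_r=\alpha e_0$.*

1. *The atoms of $\mathcal B(G_0)$ are $V=(-e_0)^\alpha e_1\cdots e_r$, its negative $-V$, and $U_i=e_i(-e_i)$ for $i\in[0,r]$. Thus $\mathsf D=n$.*

2. *Let $S=\prod_{i=0}^r e_i^{k_i}(-e_i)^{l_i}$ and $c=(k_0-l_0)/\alpha$. Then $S$ has sum zero if and only if $l_i=k_i+c$ for all $i\ge1$. If this holds and $c\ge0$, the factorizations of $S$ are*
$$V^\nu(-V)^{c+\nu}U_0^{l_0-\alpha\nu}\prod_{i=1}^rU_i^{k_i-\nu},\qquad \nu\in[0,\min\{l_0/\alpha,k_1,\dots,k_r\}],$$
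*with lengths $c+l_0+k_1+\dots+k_r-(n-2)\nu$.*

3. *We have*
$$\mathcal L(H)=\{\,y+2k+(n-2)\cdot[0,k]\;:\;y,k\in\mathbb N_0\},\qquad \Delta(H)=\{n-2\},\qquad\rho(H)=n/2 .$$
*Each $\mathcal U_N(H)$ is an arithmetic progression with difference $n-2$. For positive subscripts, $\rho_{2k+j}(H)=kn+j$ when $j\in[0,1]$, and $\lambda_{ln+j}(H)=2l+j$ when $j\in[0,n-1]$.*

4. *$\mathsf c(H)=\mathsf c_{\rm mon}(H)=\omega(H)=\mathsf t(H)=n$.*

Put $Q_r=\{0,1\}^r\cup\{0,-1\}^r\subset\mathbb Z^r$. We say that $H$ has

- *type I* if it is as in Theorem A;
- *type II* if its class group is $\mathbb Z^r$, with $r\ge3$, and $G_0\cup\{0\}=Q_r$;
- *type III* if $G_0$ is the whole class group and this group is cyclic of order at least $5$.

In [BG], types I and II arise from modules over one-dimensional local rings, and type III from two-dimensional ones.

Let $s(H)$ be the largest number of absolutely irreducible atoms, with repetitions allowed, whose product is also a product of two atoms. For type I, let $\mu(H)$ be the least number of distinct atoms in such a product with $\mathsf D$ factors.

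**Theorem B** ([BG, Corollaries 6.5 and 6.10]). *Let $H_1,H_1'$ have type I, let $H_2,H_2'$ have type II, and let $H_3,H_3'$ have type III.*

1. *$\mathcal L(H_1)=\mathcal L(H_1')$ if and only if $r+\alpha=r'+\alpha'$. Moreover $\mu(H_1)=r+1$, so $\mu(H_1)=\mu(H_1')$ if and only if $r=r'$.*
2. *$\mathcal L(H_2)=\mathcal L(H_2')$ if and only if the class groups have the same rank.*
3. *$\mathcal L(H_3)=\mathcal L(H_3')$ if and only if the class groups have the same order.*
4. *$\mathcal L(H_1)$ differs from both $\mathcal L(H_2)$ and $\mathcal L(H_3)$.*
5. *Either $\mathcal L(H_2)\ne\mathcal L(H_3)$ or $s(H_2)\ne s(H_3)$.*

Two conventions are tacit in [BG].

- In the "if" direction of (2), the class $0$ belongs to both sets $G_0$ or to neither.
- The requirement of exactly $\mathsf D$ factors in the definition of $\mu$ is used in the proof of [BG, Corollary 6.5] but omitted from its statement. Without it, absolutely irreducible lifts of $V$ and $-V$ would give $\mu=2$ for every $r$.

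### Previous proofs, and what is new

The proof of Theorem A in [BG] relies on:

- transfer theorems for the catenary and monotone catenary degrees;
- bounds for the equal and adjacent catenary degrees in terms of relations between factorizations;
- general inequalities for $\rho_k$ and $\lambda_k$, followed by separate case analyses;
- a formula of Geroldinger and Hassler for the tame degree.

The proof of Theorem B also quotes the arithmetic of cyclic class groups and structural characterizations of absolutely irreducible elements.

The monoid $\mathcal B(G_0)$ of Theorem A is length-factorial, so its atoms, sets of lengths and catenary degree can also be obtained from the later theory in [CCGS] and [GZ, Corollary 1.2]. The latter rests on a classification theorem. Moreover, $H$ itself is not length-factorial once a class contains two primes [GZ, Theorem 1.1]. I know of no complete proof of Theorems A and B other than the original.

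Sections 2 and 3 prove both theorems without any of these tools. There are three main simplifications.

- One formula for $\mathcal U_N(H)$ replaces all the separate estimates for $\rho_k$ and $\lambda_k$.
- Monotone chains are constructed in $H$ itself, by two explicit moves.
- One observation about products of two atoms replaces the structure theory in Theorem B.

The parametrization of factorizations and the idea of the tame-degree estimate are streamlined from [BG]. Replacing primes by their classes, exchanging primes in the same class, and considering $U(-U)$ are classical devices [GHK].

Section 4 proves the following strengthening of Theorem B(5), conjectured in [BG, Remark 6.11]. To my knowledge it is new. It is not used in the proofs of Theorems A and B.

**Theorem C.** *If $H_2$ has type II and $H_3$ has type III, then $\mathcal L(H_2)\ne\mathcal L(H_3)$.*

## 2. Proof of Theorem A

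Let $\beta:H\to\mathcal B(G_0)$ be the surjection that replaces each prime by its class. A factorization of $a$ is a partition of its primes into minimal zero-sum blocks, and this condition depends only on the classes. Hence the factorizations of $a$ map onto those of $\beta(a)$, and $\mathsf L(a)=\mathsf L(\beta(a))$.

Call a sequence $V=\prod_i f_i^{m_i}$, with all $m_i\ge1$ and $n=\sum m_i\ge3$, a *circuit* if the integer solutions $x$ of $\sum x_if_i=0$ are exactly the integer multiples of $m=(m_i)$. No solution has $\sum|x_i|\in\{1,2\}$, so the elements $\pm f_i$ are nonzero and pairwise distinct.

The sequence $V$ of Theorem A is a circuit, with $f_0=-e_0$, $f_i=e_i$ for $i\geq 1$, and $m=(\alpha,1,\dots,1)$. Indeed, multiplying $\sum x_if_i=0$ by $\alpha$ gives $\sum_{i\ge1}(\alpha x_i-x_0)e_i=0$, so $x_0=\alpha x_i$ for all $i\ge1$.

The rest of the proof works for any circuit, with $G_0=\{\pm f_i\}$ and $U_i=f_i(-f_i)$.

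### Parts (1) and (2)

The sequence $S=\prod f_i^{p_i}(-f_i)^{q_i}$ has sum zero exactly when $q-p=cm$ for an integer $c$. By symmetry assume $c\ge0$. Then $S=(-V)^c\prod U_i^{p_i}$. So $V$, $-V$ and the $U_i$ generate $\mathcal B(G_0)$. None of them divides another, so they are its atoms.

The equation $S=V^\nu(-V)^{\nu'}\prod U_i^{z_i}$ says that $p=\nu m+z$ and $q=\nu'm+z$. Hence the factorizations of $S$ are
$$V^\nu(-V)^{c+\nu}\prod_iU_i^{p_i-\nu m_i},\qquad 0\le\nu\le k:=\min_i\lfloor p_i/m_i\rfloor, \tag{$*$}$$
with lengths $c+\sum p_i-(n-2)\nu$. This is (2), with $p=(l_0,k_1,\dots,k_r)$ and $q=(k_0,l_1,\dots,l_r)$.

### Part (3)

The shortest factorization in $(*)$ has length $y+2k$ for some $y\ge0$, so
$$\mathsf L(S)=y+2k+(n-2)\cdot[0,k].$$
Every $(y,k)$ occurs, for $S=V^k(-V)^{k+y}$. This gives $\mathcal L(H)$, and with it $\Delta(H)$ and $\rho(H)$.

For $t\ge0$, the numbers $N$ and $N+(n-2)t$ therefore lie in a common set of lengths exactly when $N\ge2t$. Such a set needs $k\ge t$, and conversely $k=t$, $y=N-2t$ works. Applying this to $N-(n-2)t$ in place of $N$ gives the condition $N\ge nt$. Thus
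$$\mathcal U_N(H)=N+(n-2)\cdot\big[-\lfloor N/n\rfloor,\ \lfloor N/2\rfloor\big],$$
which gives all the remaining assertions of (3).

### Part (4)

*Lower bounds.* Take atoms $v,v'$ with images $V,-V$. Then $vv'=u_1\cdots u_n$ with pairs $u_i$, and $\mathsf L(vv')=\{2,n\}$. By $(*)$, factorizations of lengths $2$ and $n$ share no atom. So $\mathsf c_{\rm mon}(H)\ge\mathsf c(H)\ge n$.

Each $u_i$ can supply only one of the $n$ primes of $v$, so $v$ divides no proper subproduct. Hence $\omega(H)\ge n$ and $\mathsf t(H)\ge n$.

*Upper bound for $\mathsf c_{\rm mon}$.* Let $z,z'$ be factorizations of the same element. If $z$ is shorter than $z'$, then by $(*)$ it contains atoms with images $V$ and $-V$. Replace these two atoms by $n$ pairs, and repeat until the lengths agree.

By $(*)$, the two factorizations now have the same image under $\beta$. They therefore differ by a permutation of the occurrences of primes within each class. Write this permutation as a product of transpositions within classes. Each transposition gives a factorization of the same length and changes at most two atoms. Hence $\mathsf c_{\rm mon}(H)\le n$.

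*Upper bounds for $\omega$ and $\mathsf t$.* Suppose $v_1\cdots v_j=ub$, where $u$ and the $v_i$ are atoms and $u$ divides no proper subproduct. Each $v_i$ supplies a prime of $u$, so $j\le|u|\le n$. It remains to factor $b$ into at most $n-1$ atoms.

If $\beta(v_i)=\beta(u)$ for some $i$, then $\beta(b)$, and hence $b$, is a product of $j-1$ atoms.

Otherwise $|v_1\cdots v_j|\le2n$. For if $u$ is a pair, then $j\le2$; and if $\beta(u)=\pm V$, then every $v_i$ is a pair, since $V$ and $-V$ share no term. So $|b|\le2n-2$, and every factorization of $b$ has at most $n-1$ atoms. ∎

## 3. Proof of Theorem B

In all three types, $G_0=-G_0$ is finite and $\mathsf D\ge3$.

**Lemma 1.** *Let $vv'=u_1\cdots u_l$ be an equation between atoms, with $l\ge3$. View the $u_i$ as blocks partitioning the primes of $vv'$. Then every block meets both $v$ and $v'$, so $l\le\min\{|v|,|v'|\}$. If $l=|v|=|v'|$, in particular if $l=\mathsf D$, then all $u_i$ are pairs and $\beta(v')=-\beta(v)$. Moreover $\rho_2(H)=\mathsf D$.*

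*Proof.* A block contained in $v$ would equal $v$, making $v'$ a product of $l-1\ge2$ atoms. This and its symmetric statement give everything except $\rho_2(H)\ge\mathsf D$. For that, take an atom $U$ of length $\mathsf D$ and factor $U(-U)$ into pairs. ∎

**Lemma 2.** *Let $pq$ be a pair, and let $g$ be the class of $p$. If $g$ has infinite order, then $pq$ is absolutely irreducible. If $g$ has finite order $d>2$, it is not.*

*Proof.* In the first case, $p^iq^j\in H$ only when $i=j$. In the second, $(pq)^d=p^d\cdot q^d$ is another factorization. ∎

We now prove the five assertions. Recall that $\mathcal L(H)$ depends only on $G_0$.

**(1)** The first claim follows from Theorem A(3). Suppose a product of $n$ atoms equals a product of two. By Lemma 1, its factors are pairs and its image is $V(-V)=U_0^\alpha U_1\cdots U_r$. So it has at least $r+1$ distinct factors. Choosing one lift of each $U_i$ attains this bound, by Lemma 2.

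**(2)** By Lemma 1, it suffices to show $\mathsf D(Q_{r+1})>\mathsf D(Q_r)$. Take a longest atom over $Q_r$, and embed $Q_r$ in $Q_{r+1}$ by appending a zero coordinate. The atom has a term $g\in\{0,1\}^r$. Replace this term by the two terms $(g,1)$ and $(0,-1)$. A zero-sum subsequence contains both new terms or neither, so the result is a longer atom.

**(3)** By Lemma 1, it suffices to note that $\mathsf D(C_n)=n$. Indeed, $g^n$ is an atom for a generator $g$, and the nonempty initial partial sums of any atom are distinct.

**(4)** In type I, $\Delta(H)$ has one element. In type II, let $e_i$ be the standard basis vectors. The circuits $e_1e_2(-e_1-e_2)$ and $e_1e_2e_3(-e_1-e_2-e_3)$ give the distances $1$ and $2$, by Section 2. In type III, with generator $g$ of order $n$, the circuit $g^n$ gives the distance $n-2>1$. The atom $U=g^2(-2g)$ gives the distance $1$, since $2,3\in\mathsf L(U(-U))$.

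**(5)** In type II all pairs are absolutely irreducible, so $s(H_2)=\mathsf D=\rho_2(H_2)$ by Lemma 1.

In type III, suppose $vv'$ is a product of $\mathsf D$ absolutely irreducible atoms. By Lemmas 1 and 2, $|v|=\mathsf D\ge5$ and all terms of $\beta(v)$ have order $2$. A cyclic group has at most one element of order $2$, so $v$ is not an atom, a contradiction. Hence $s(H_3)<\rho_2(H_3)$.

Since $\mathcal L(H)$ determines $\rho_2(H)$, assertion (5) follows. ∎

## 4. Proof of Theorem C

### Facts about cyclic groups

We need four properties of $\mathcal L(C_n):=\mathcal L(\mathcal B(C_n))$ for $n\ge5$.

- **(C1)** A set in $\mathcal L(C_n)$ containing $2$ and $n$ equals $\{2,n\}$.
- **(C2)** $\{2,n-2,n-1\}\in\mathcal L(C_n)$.
- **(C3)** $\rho_3(C_n)=n+1$.
- **(C4)** If $1\le d<n-2$ and $2k+d\cdot[0,k]\in\mathcal L(C_n)$ for all $k$, then $d\le n/2-1$.

For (C1), an atom $g_1\cdots g_n$ cannot have $g_1\ne g_2$, since $g_2$ and the $n$ initial partial sums would then be distinct. So it equals $g^n$ for a generator $g$. Now apply Lemma 1 and $(*)$.

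For (C2), take $U=g^{n-2}(2g)$. In a factorization of $U(-U)$, the atom containing $2g$ is $U$, $(2g)(-g)^2$ or $(2g)(-2g)$. These choices force the lengths $2$, $n-2$ and $n-1$, respectively.

Property (C3) is a theorem of Gao and Geroldinger [GG]; see also [G, Corollary 5.3.2].

For (C4), let $\Delta^*(C_n)$ be the set of values $\min\Delta(\mathcal B(G_1))$ over subsets $G_1\subset C_n$ with nonempty distance set. By [GHK, Corollary 4.3.16], the difference of arbitrarily long arithmetic progressions in $\mathcal L(C_n)$ divides an element of $\Delta^*(C_n)$. By a theorem of Geroldinger and Hamidoune ([GH]; [GHK, Theorem 6.8.12]),
$$\Delta^*(C_n)\subset[1,\lfloor n/2\rfloor-1]\cup\{n-2\}.$$
Together these give (C4).

### The argument

We use one geometric property of $Q_r$.

- **(Q)** If $f,h,h'\in Q_r$, $f\ne0$, and $h+h'=af$ for an integer $a\ge2$, then $h=h'=f$.

To see this, assume $f\in\{0,1\}^r$. Wherever $f$ is $1$, both $h$ and $h'$ must be $1$. So both lie in $\{0,1\}^r$, and then both vanish wherever $f$ does.

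Suppose now that $\mathcal L(H_2)=\mathcal L(C_n)$, and work in $\mathcal B(G_0)$, where $G_0\cup\{0\}=Q_r$. Then (C1)–(C4) hold for $\mathcal B(G_0)$, and $\mathsf D=n$ by Lemma 1. We show that no two terms of a longest atom can be merged into one, and that this is incompatible with (C2).

**Step 1.** *Let $U,W$ be atoms of length at least $3$, with $W\mid U(-U)$ and $W\ne\pm U$. Then $|W|<|U|$ and $|U|-|W|+2\in\mathsf L(U(-U))$.*

Write $W=X(-Y)$ with $X\mid U$ and $Y\mid U$. Since $W$ contains no pair, $X$ and $Y$ share no term, so $XY\mid U$. Thus $U(-U)$ is the product of $W$, $-W$ and $|U|-|W|$ pairs.

If $XY=U$, the sums of $X$ and $Y$ are both equal and opposite, hence zero in $\mathbb Z^r$. Then $X$ or $Y$ is empty, and $W=\pm U$. This was excluded, so $|W|<|U|$.

**Step 2.** *Every atom of length $n$ is a circuit.*

Let $U=\prod g_i^{u_i}$ be such an atom, with distinct $g_i$ and all $u_i\geq1$. Identify each integer vector $x$ satisfying $\sum x_ig_i=0$ with the zero-sum sequence having $|x_i|$ copies of $\operatorname{sgn}(x_i)g_i$. These sequences contain neither $0$ nor a pair, so their atoms have length at least $3$.

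Suppose some such $x$ lies outside $\mathbb Zu$. Adding a large multiple of $u$ and factoring gives an atom $w\ge0$ with $w\ne u$. Among all such atoms, choose $w$ with the least *excess*
$$e(w)=\sum_i\max\{w_i-2u_i,0\}.$$

If $e(w)=0$, then $w-u$ is a nonempty divisor of $U(-U)$. An atom dividing it cannot be $U$ or $-U$, as that would force $w\ge2u$ or $w\le0$. By Step 1, $U(-U)$ has a length strictly between $2$ and $n$. This contradicts (C1).

So $e(w)>0$. The sequence $2u-w$ has length $2n-|w|+2e(w)>n$, so it is a product of at least two atoms. The sizes of their negative parts add up to $e(w)$. Hence one of them, say $y$, has negative part of size less than $e(w)$.

Then $2u-y\ge0$ has excess less than $e(w)$, and so does every atom dividing it. By minimality, all these atoms equal $u$. Thus $y\in\mathbb Zu$, that is, $y=\pm u$. But $y=u$ forces $w\le u$, and $y=-u$ forces $w\ge3u$. Both are impossible for an atom $w\ne u$.

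**Step 3.** *No atom of length $n$ has a subsequence $gh$ with $g+h\in Q_r$.*

Suppose $U$ does, and put $f=g+h$. Then $f\ne0$, and $g\ne h$ because $2g\notin Q_r$. Write $U=g^ah^bR$, where $R$ contains neither $g$ nor $h$ and, without loss of generality, $1\le a\le b$. Put
$$U'=f^ah^{b-a}R,\qquad |U'|=n-a\ge n/2>2 .$$

Since $xf+yh=xg+(x+y)h$, the relations among $f$, $h$ and the terms of $R$ correspond bijectively to those among $g$, $h$ and the terms of $R$. By Step 2, $U'$ is therefore a circuit (omit $h$ if $a=b$). By $(*)$,
$$\mathsf L\big((U'(-U'))^k\big)=2k+(n-a-2)\cdot[0,k]\quad\text{for all }k .$$

Now (C4) gives $n-2a\le2$. Hence $a\ge2$, and $U'=f^aT$ with $|T|\le2$. The sum of $T$ is $a(-f)$. Padding $T$ with zeros and applying (Q) shows that $T$ contains $-f$. This is impossible, since a circuit contains no pair.

**Step 4.** *There is an atom $U$ of length $n-1$ with $\mathsf L(U(-U))=\{2,n-2,n-1\}$.*

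By (C2), there are atoms $U,U'$ with $\mathsf L(UU')=\{2,n-2,n-1\}$. Take a factorization of $UU'$ into $n-1$ blocks. By Lemma 1, each block meets both $U$ and $U'$.

Suppose $|U|=n$. Then one block $W$ takes two terms from $U$, and every other block takes one. By Step 3, $W$ takes at least two terms from $U'$. Since $|U'|\le n$, it takes exactly two, and the other $n-2$ blocks are pairs. The product $UU'(-W)$ of three atoms is then a product of $n+2$ pairs, contradicting (C3).

So $|U|=n-1$, and likewise $|U'|=n-1$. Lemma 1 gives $U'=-U$.

**Step 5.** *The contradiction.*

Take $U$ as in Step 4. By Step 1, every atom dividing $U(-U)$, other than the pairs and $\pm U$, has length $3$. Such an atom exists, because $n-2\in\mathsf L(U(-U))$. Up to sign it is $gh(-f)$, where $f=g+h$ and $ghf\mid U$. The elements $f,g,h$ are distinct.

Replace one copy of $f$ in $U$ by $gh$. The resulting zero-sum sequence has length $n$ and contains each of $g,h$ at least twice. By Step 3 it is not an atom, so it equals $XY$ for nonempty zero-sum sequences $X,Y$.

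Neither $X$ nor $Y$ contains both $g$ and $h$, since merging them back into $f$ would decompose $U$. So we may assume that $X$ contains every copy of $g$ and no copy of $h$. As $2g\ne0$, we have $|X|\ge3$.

Replace one $g$ in $X$ by $f$, and call the result $X'$. Then $X'$ divides $U$ and omits $h$, so it has no nonempty zero-sum subsequence. Its sum is $h$. Hence $X'(-h)$ is an atom of length at least $4$ dividing $U(-U)$. It is not $\pm U$, because it contains $f$ from $U$ and $-h$ from $-U$, while $U$ and $-U$ share no term. This contradicts the first paragraph of this step. ∎
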